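# A short proof of first-order rigidity for homeomorphism groups of compact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Koberda and de la Nuez González proved that a compact connected manifold is determined by one first-order sentence about its homeomorphism group, or about its group of measure-preserving homeomorphisms. We give a short proof that does not interpret arithmetic. Our sentence says that there are finitely many gridded cubes whose cells overlap in a prescribed way. In dimension at least two, neither the boundary nor the measure needs a separate argument.

## 1. Introduction

Manifolds are topological and may have boundary. Unless stated otherwise, they are compact, connected and of positive dimension. An *Oxtoby–Ulam measure* on $N$ is a nonatomic Borel probability measure of full support that vanishes on $\partial N$.

Let $\mathcal M$ be the class of pairs $(N,H)$ with $\mathrm{Homeo}_0(N)\le H\le\mathrm{Homeo}(N)$, where the subscript $0$ denotes the identity component. Let $\mathcal M_{\rm vol}$ be the class of pairs with $\mathrm{Homeo}_{0,\mu}(N)\le H\le \mathrm{Homeo}_\mu(N)$ for some Oxtoby–Ulam measure $\mu$.

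**Theorem.** *For every manifold $M$ there is a sentence $\phi_M$ in the language of groups such that, for all $(N,H)\in\mathcal M\cup\mathcal M_{\rm vol}$,*
$$H\models\phi_M\iff N\cong M .$$

### Previous work

Whittaker [W] proved that the isomorphism type of $\mathrm{Homeo}(M)$ determines $M$, and Rubin [R1, R2] generalized this widely. The theorem above, with one sentence for each of the two classes, is the main result of Kim, Koberda and de la Nuez González [KKN1]. To my knowledge, theirs is the only previous proof of the full statement.

That proof interprets second-order arithmetic, points, powers of group elements, covering dimension, parametrized balls and parametrized collars. It then applies a stability result of Cheeger and Kister [CK]. It also uses the annulus theorem and the mapping theorems of Brown and Fathi.

The papers [KN1] and [HKNR] build on this machinery. Recognition theorems for other classes of groups are known for closed smooth manifolds [KKN2] and for closed combinatorially triangulated manifolds [KN2]. Neither covers all compact manifolds.

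### What is new

The contribution is the proof. It has three steps.

1. One short formula says that two elements have disjoint closed supports. This gives all closed sets and all points, including boundary points (§3).
2. A chart is described by its $n$ coordinate *orders*, so real numbers are not needed. These orders are defined, up to the boundary, by the invariant open sets of finitely many group elements (§4).
3. A finite table of incidences between grid cells determines the manifold (§5).

We use no arithmetic, dimension theory, collars, annulus theorem or mapping theorem, and no result of [KKN1]. As a by-product, one sentence serves both classes. In dimension at least two it also works for all the *large* groups of §2, such as the group of homeomorphisms fixing $\partial N$ pointwise.

### Results used

Apart from textbook facts, we use two classical theorems. The proof in [KKN1] also depends on both.

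**(OU)** (von Neumann and Oxtoby–Ulam [OU]; see [F] for manifolds.) *Any Oxtoby–Ulam measure on a manifold is carried to any other by a homeomorphism that fixes the boundary pointwise.*

**(EK)** (Černavskiĭ [Č]; Edwards–Kirby [EK, Theorem 5.1].) *Let $V$ be a manifold, not necessarily compact or connected. Let $C\subseteq O\subseteq V$, with $C$ compact and $O$ open. Suppose that open embeddings $e_m:O\to V$ converge to the inclusion uniformly on compact sets. Then there are a compact set $Z$ with $C\subseteq Z\subseteq O$ and, for large $m$, open embeddings $e'_m:O\to V$ such that*

- *$e'_m$ is the identity on $C$ and equals $e_m$ on $O\setminus Z$;*
- *$e'_m$ converges to the inclusion uniformly on compact sets.*

Edwards and Kirby state this for embeddings $e$ with $e^{-1}(\partial V)=O\cap\partial V$. By invariance of domain these are exactly the open embeddings. An input of this kind is to be expected: there are only countably many sentences, so the Theorem implies the result of [CK] that there are only countably many compact manifolds.

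## 2. Large groups

For a homeomorphism $g$, let $\operatorname{mov}g$ be the open set of points that it moves, and let $\operatorname{supp}g$ be the closure of that set.

Put $I=[0,1]$ and $\Omega=(0,1)^n$. Let $\mathcal V$ be the group of volume-preserving homeomorphisms $g$ of $\mathbb R^n$ with $\operatorname{mov}g\subseteq\Omega$. If $g_1,g_2,\ldots\in\mathcal V$ have disjoint moved sets whose diameters tend to $0$, then their infinite product lies in $\mathcal V$.

A *cube* in $N$ is an embedding $c:I^n\to N$. Suppose $n=\dim N$. Then $c(\Omega)$ is open, so $c\mathcal Vc^{-1}$ acts on $N$, as the identity outside $c(\Omega)$. We call $c$ a *$\mu$-cube* if it pulls $\mu$ back to a multiple of Lebesgue measure.

**Definition.** A group $H\le\mathrm{Homeo}(N)$ is *large* if $\dim N\ge2$ and there is an Oxtoby–Ulam measure $\mu$ such that $H$ contains $c\mathcal Vc^{-1}$ for every $\mu$-cube $c$.

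In dimension at least two, every group in $\mathcal M\cup\mathcal M_{\rm vol}$ is large. Indeed, Oxtoby–Ulam measures exist: average the images of Lebesgue measure under finitely many cubes covering $N$. Moreover, the Alexander isotopy $g_t(x)=t\,g(x/t)$ joins each $g\in\mathcal V$ to the identity within $\mathcal V$. Hence $c\mathcal Vc^{-1}\le\mathrm{Homeo}_{0,\mu}(N)$ for every $\mu$-cube $c$.

**Lemma 1.** *Let $\dim N=n\ge2$, and let $H$ be large with respect to $\mu$.*

(a) *There are $\mu$-cubes $c_1,\dots,c_k$ and sets $D_i$, each equal to $\Omega$ or to $(0,1)^{n-1}\times[0,1)$, such that the sets $c_i(D_i)$ form an open cover of $N$.*

(b) *If $O\subseteq\Omega$ is open and connected, the elements of $\mathcal V$ with support in $O$ act transitively on $O$.*

(c) *Given nonempty open sets $P_1,Q_1,\dots,P_r,Q_r$ in $N$, some $h\in H$ satisfies $h(P_i)\cap Q_i\ne\varnothing$ for all $i$.*

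(d) *For every nonempty open $O\subseteq N$, some $g\in H$ of infinite order has $\operatorname{mov}g\subseteq O$ and $\operatorname{supp}g=\overline O$.*

*Proof.* (a) Only countably many parallel hyperplanes in a chart can have positive measure, and $\mu(\partial N)=0$. So each point has a coordinate box neighbourhood with null faces. For a boundary point, the bottom face lies in $\partial N$. Reparametrize these boxes using (OU), and use compactness.

(b) A *twist* about $a$ is a map $x\mapsto a+R_{\alpha(|x-a|)}(x-a)$. Here $R_t$ is rotation through angle $t$ in a fixed $2$-plane, and $\alpha$ is continuous and vanishes beyond some radius. Twists preserve volume. Each point of $O$ can be exchanged with any sufficiently close point by a twist about their midpoint supported in $O$. So the orbits in $O$ are open, and there is only one.

(c) Choose $2r$ distinct interior points $p_i\in P_i$ and $q_i\in Q_i$. The interior of $N$ stays connected when finitely many points are removed. By (a), (b) and the same open-orbit argument, some $h_i\in H$ sends $p_i$ to $q_i$ and fixes the other $2r-2$ points. Take $h=h_1\cdots h_r$.

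(d) As in [KKN1], we fill $O$ densely with balls. Take a maximal disjoint family of subsets of $O$ of the form $c_i(B)$, where $B\subseteq\Omega$ is a round open ball. Its union is dense in $O$. On a ball of radius $r$, use the twist with $\alpha(s)=\max(r-s,0)$. It has infinite order and moves a dense subset of the ball. In any infinite disjoint family of balls in $\Omega$ the radii tend to $0$, so the twists belonging to one cube multiply to an element of $H$. Let $g$ be the product of these $k$ elements. ∎

## 3. Defining closed sets

The next lemma is Rubin's [R2]. For completeness we include the proof, following Belk, Elliott and Matucci [BEM].

**Lemma 2.** *Let $H$ be a group of homeomorphisms of a Hausdorff space. Suppose that every nonempty open set contains $\operatorname{mov}g$ for some $g\in H$ of infinite order. Then the relations $\operatorname{supp}h\subseteq\operatorname{supp}f$ and $\operatorname{mov}f\cap\operatorname{mov}g=\varnothing$ are defined by group formulas that do not depend on $H$.*

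*Proof.* Put $[u,v]=uvu^{-1}v^{-1}$. Write $g\perp f$ if, for every $h$ not commuting with $f$, there are $u,v$ commuting with $g$ such that $[u,[v,h]]$ is nontrivial and commutes with $g$.

*If $\operatorname{mov}f\cap\operatorname{mov}g=\varnothing$, then $g\perp f$.* An element $h$ not commuting with $f$ moves some nonempty open $V\subseteq\operatorname{mov}f$ off itself. Choose $v\ne1$ with $\operatorname{mov}v\subseteq V$. Then choose a nonempty open $W\subseteq V$ with $vW\cap W=\varnothing$, and $u\ne1$ with $\operatorname{mov}u\subseteq W$. Now $[v,h]$ agrees with $v$ on $V$. So $[u,[v,h]]$ agrees with $u$ on $W$ and moves only points of $V$. It is therefore nontrivial and, like $u$ and $v$, commutes with $g$.

*If $g\perp f$, then $\operatorname{mov}f\cap\operatorname{mov}g^{12}=\varnothing$.* Otherwise there is a nonempty open $V$ such that $fV\cap V=\varnothing$ and $V,gV,\dots,g^4V$ are pairwise disjoint. Choose $h\neq1$ with $\operatorname{mov}h\subseteq V$. It does not commute with $f$, so we obtain $u,v$ as above. The set $\operatorname{mov}[u,[v,h]]$ is nonempty and $g$-invariant, and it lies in $V\cup uV\cup vV\cup uvV$. Take a point $x$ in it. Since $u$ and $v$ commute with $g$, each of these four sets contains $g^ix$ for at most one $i\in\{0,\dots,4\}$. This is a contradiction.

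It follows that
$$\operatorname{supp}h\subseteq\operatorname{supp}f\iff h\text{ commutes with }g^{12}\text{ for every }g\perp f .$$
The forward implication follows from the second claim. For the converse, suppose that $h$ moves a point outside $\operatorname{supp}f$. Choose a nonempty open $V$ outside $\operatorname{supp}f$ with $hV\cap V=\varnothing$, and $g$ of infinite order with $\operatorname{mov}g\subseteq V$. Then $g\perp f$, and $h$ does not commute with $g^{12}$.

Finally, $\operatorname{mov}f$ meets $\operatorname{mov}g$ exactly when some $h\ne1$ has $\operatorname{supp}h\subseteq\operatorname{supp}f\cap\operatorname{supp}g$. ∎

Since $h(\operatorname{mov}a)=\operatorname{mov}(hah^{-1})$, condition $(*)$ below is a group formula.

**Lemma 3.** *Let $H$ be large and $a,b\in H$. Then $\operatorname{supp}a\cap\operatorname{supp}b=\varnothing$ if and only if the following holds.*

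> $(*)$ For all $g$ and all $r,s\ne1$ there is $h$ such that, for every $f$ with
> $$\operatorname{mov}f\cap\operatorname{mov}(f^{-1}g)=\varnothing\quad\text{and}\quad f(\operatorname{mov}a)\cap\operatorname{mov}b\ne\varnothing,$$
> the set $\operatorname{mov}f$ meets both $h(\operatorname{mov}r)$ and $h(\operatorname{mov}s)$.

*Proof.* Suppose the supports are disjoint, and let $g,r,s$ be given. The compact set $K=\operatorname{supp}a\cap g^{-1}(\operatorname{supp}b)$ lies in $\operatorname{mov}g$. It is therefore covered by finitely many components $C_1,\dots,C_l$ of $\operatorname{mov}g$. By Lemma 1(c), choose $h$ so that every $C_i$ meets both $h(\operatorname{mov}r)$ and $h(\operatorname{mov}s)$.

Let $f$ satisfy the two displayed conditions. By the first, $\operatorname{mov}g$ is the disjoint union of the open sets $\operatorname{mov}f$ and $\operatorname{mov}(f^{-1}g)$, and $f=g$ on $\operatorname{mov}f$. In particular, $\operatorname{mov}f$ is a union of components of $\operatorname{mov}g$. By the second, some $y\in\operatorname{mov}a$ has $f(y)\in\operatorname{mov}b$. Then $f(y)\neq y$, so $g(y)=f(y)$ and $y\in K$. Hence $\operatorname{mov}f$ contains some $C_i$. This proves $(*)$.

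Now suppose $x\in\operatorname{supp}a\cap\operatorname{supp}b$. Identify a $\mu$-cube neighbourhood of $x$ with $I^n$. For each $\varepsilon>0$, the open set
$$\{y\in\Omega:0<|y-x|<\varepsilon\}$$
is connected and meets both $\operatorname{mov}a$ and $\operatorname{mov}b$. By Lemma 1(b), it contains the support of some $f\in\mathcal V$ with $f(\operatorname{mov}a)\cap\operatorname{mov}b\neq\varnothing$. Letting $\varepsilon$ decrease fast enough, we get such elements $f_1,f_2,\dots$ with disjoint supports shrinking to $x$.

Put $g=\prod f_i\in H$. Every $f_i$ satisfies the two displayed conditions. Choose $r,s\ne1$ with disjoint supports. For any $h$, one of the closed sets $h(\operatorname{supp}r)$ and $h(\operatorname{supp}s)$ misses $x$, and hence misses $\operatorname{mov}f_i$ for large $i$. Thus $(*)$ fails. ∎

Consider the first-order language with variables for elements of $H$, for points of $N$, and for closed and open subsets of $N$. Its basic relations are group equations, $g(x)=y$ and $x\in F$. Call its formulas *geometric*. They can express closures, connectedness of an open set, and openness or closedness of a definable set of points.

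**Proposition 4.** *Every geometric sentence can be translated into a group sentence that has the same truth value for every pair $(N,H)$ with $H$ large.*

*Proof.* We first show that every closed set $F$ has the form $\operatorname{supp}a\cap\operatorname{supp}b$. For $F=\varnothing$ take $a=b=1$. Otherwise fix a metric, let $\delta(x)$ be the distance from $x$ to $F$, and put
$$O_\pm=\operatorname{int}F\ \cup\ \{x\notin F:\ \pm\sin(1/\delta(x))>\tfrac12\}.$$
The closures of $O_+$ and $O_-$ do not meet outside $F$. Both contain the frontier of $F$, because $\delta$ takes all small positive values on any connected neighbourhood of a frontier point. So $F=\overline{O_+}\cap\overline{O_-}$, and Lemma 1(d) applies.

Next, $\operatorname{supp}a\cap\operatorname{supp}b\subseteq\operatorname{supp}a'$ holds if and only if
$$\forall u\ \big(\operatorname{supp}u\subseteq\operatorname{supp}a\ \wedge\ \operatorname{supp}u\cap\operatorname{supp}a'=\varnothing\ \to\ \operatorname{supp}u\cap\operatorname{supp}b=\varnothing\big).$$
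The forward implication is clear. For the converse, let $x$ lie in $\operatorname{supp}a\cap\operatorname{supp}b$ but not in $\operatorname{supp}a'$. Choose an open neighbourhood $O$ of $x$ whose closure misses $\operatorname{supp}a'$. An element $u$ with $\operatorname{supp}u=\overline{O\cap\operatorname{mov}a}$ then violates the formula.

So pairs $(a,b)$ code all closed sets, and by Lemmas 2 and 3 inclusion between coded sets is a group formula. Open sets are coded by their complements, and points are the minimal nonempty closed sets. The action of $H$ on codes is conjugation. ∎

## 4. Defining cubes

The *$i$-th order* of a cube $c$ is the relation on $c(I^n)$ given by $c(u)\preceq_i c(v)\iff u_i\le v_i$.

The next proof captures a flow by two incommensurable times. This is a variant of the use of irrational rotations in [KKN1, §6].

**Lemma 5.** *For each $n\ge2$ there is a geometric formula $\theta_n(x,y;\bar p)$ with the following property. If $\dim N=n$ and $H$ is large with respect to $\mu$, then each order of each $\mu$-cube is defined by $\theta_n$ for some value of the parameters $\bar p$.*

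*Proof.* Identify the cube with $I^n$. By symmetry it suffices to treat the first order.

*Two staircase functions.* We construct open sets $A_0,A_1$ with union $\Omega$, and smooth functions $\beta_0,\beta_1$ on $\mathbb R^n$ vanishing off $\Omega$, such that $\beta_j$ is positive and locally constant on $A_j$.

Let $\rho(x)=1/\prod_i x_i(1-x_i)$ on $\Omega$. Let $\chi$ be a smooth function supported in $(-1,1)$ and equal to $1$ on $[-\frac23,\frac23]$. For each integer $q\ge0$, the function $\chi(\rho-q)$ has compact support in $\Omega$. Put
$$A_j=\bigcup_{q\equiv j\ (\mathrm{mod}\ 2)}\{x\in\Omega:|\rho(x)-q|<\tfrac23\},\qquad \beta_j=\sum_{q\equiv j\ (\mathrm{mod}\ 2)}\varepsilon_q\,\chi(\rho-q),$$
where $\varepsilon_q>0$ is so small that the $q$-th term has $C^q$ norm at most $2^{-q}$. These have the required properties.

*The parameters.* Let $\psi_j=x_1\beta_j$, and consider the vector fields
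$$X_{jl}=(\partial_1\psi_j)\,\mathbf e_l-(\partial_l\psi_j)\,\mathbf e_1\qquad(j=0,1;\ 2\le l\le n).$$
They are smooth and divergence-free, they vanish off $\Omega$, and $X_{jl}\psi_j=0$. So their flows lie in $\mathcal V$ and preserve $\psi_j$. Near any point of $A_j$ there is a constant $\varepsilon>0$ such that
$$\psi_j=\varepsilon x_1,\qquad X_{jl}=\varepsilon\,\mathbf e_l. \tag{1}$$

Let $\Gamma_j\subseteq H$ consist of the time-$1$ and time-$\sqrt2$ maps of $X_{j2},\dots,X_{jn}$. Since $\mathbb Z+\sqrt2\,\mathbb Z$ is dense in $\mathbb R$, a closed set invariant under $\Gamma_j$ is invariant under these flows. Taking complements, the same holds for open sets.

The parameters $\bar p$ are the sets $A_0,A_1$, the $4(n-1)$ listed elements of $\Gamma_0$ and $\Gamma_1$, and the corner $o=(0,\dots,0)$.

*The formula.* Call an open set $W\subseteq A_0\cup A_1$ *flat* if, for $j=0,1$, every point of $A_j$ has a neighbourhood on which $W$ coincides with some $\Gamma_j$-invariant open set. This is a geometric condition on $W$ and $\bar p$.

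For $0<t\le1$, the set $W_t=(0,t)\times(0,1)^{n-1}$ is flat. Indeed, by (1) it coincides near a point of $A_j$ with the invariant set $\{x\in\Omega:\psi_j(x)<\varepsilon t\}$.

Conversely, let $W$ be flat. By (1), each point of $\Omega$ lies in an open box on which membership in $W$ depends only on $x_1$. The slices $\{t\}\times(0,1)^{n-1}$ are connected, so $W$ is a union of slices. Hence the connected flat sets whose closure contains $o$ are exactly the sets $W_t$.

Let $\theta_n(x,y;\bar p)$ say:

> $x$ and $y$ lie in $\overline{A_0\cup A_1}$, and $x\in\overline W$ for every connected flat $W$ with $o,y\in\overline W$.

Since $\overline{W_t}=[0,t]\times I^{n-1}$, this holds exactly when $x,y\in I^n$ and $x_1\le y_1$. ∎

For other parameters, $\theta_n$ may define an arbitrary relation. The next lemma recognizes the orders of a cube. For a preorder $\preceq$, write $\prec$ for its strict part and $\sim$ for its equivalence relation.

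**Lemma 6.** *Let $Q\subseteq N$ be closed, let $\preceq_1,\dots,\preceq_n$ be total preorders on $Q$, and let $z_0,\dots,z_m\in Q$ with $m\ge1$. Assume the following, for all $i$.*

1. *For each $y\in Q$, the sets $\{x:x\preceq_i y\}$ and $\{x:y\preceq_i x\}$ are closed.*
2. *If $x\prec_i y$, then $x\prec_i z\prec_i y$ for some $z$.*
3. *We have $z_0\prec_i\dots\prec_i z_m$, and $z_0\preceq_i x\preceq_i z_m$ for all $x\in Q$.*
4. *For all $y_1,\dots,y_n\in Q$, exactly one $x\in Q$ satisfies $x\sim_1y_1,\ \dots,\ x\sim_n y_n$.*

*Then the $\preceq_i$ are the orders of a cube $c$ with image $Q$ and with $c(s/m,\dots,s/m)=z_s$ for all $s$. Conversely, the orders of any cube, together with these diagonal points, satisfy the hypotheses.*

*Proof.* The quotient $L_i=Q/{\sim_i}$ is a dense linear order with more than one element. By condition 1, the map $Q\to L_i$ is continuous for the order topology. So $L_i$ is compact and separable. By Cantor's characterization of the real interval, it is order-isomorphic to $I$. By condition 3, we can choose the isomorphism to send the class of $z_s$ to $s/m$ for every $s$.

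The resulting map $Q\to I^n$ is continuous, and it is bijective by condition 4. Since $Q$ is compact, it is a homeomorphism. Let $c$ be its inverse. The converse is clear. ∎

## 5. A finite table determines the manifold

An *$m$-cell* is a product of $n$ intervals of the form $[s/m,(s+1)/m]\subseteq I$, with $s$ an integer.

Fix an $n$-manifold $M$, cubes $c_1,\dots,c_k$ in $M$, and sets $D_i\subseteq I^n$ such that the sets $U_i=c_i(D_i)$ form an open cover of $M$. Let $N$ be a manifold of any dimension. We call cubes $c'_1,\dots,c'_k:I^n\to N$ *$m$-matching* if, for all $i,j$ and all $m$-cells $\sigma,\tau$:

- **(M1)** $c'_i(D_i)$ is open in $N$;
- **(M2)** if $c_i(\sigma)\cap c_j(\tau)=\varnothing$, then $c'_i(\sigma)\cap c'_j(\tau)=\varnothing$;
- **(M3)** if $c_i(\sigma)\subseteq c_j(D_j)$, then $c'_i(\sigma)\subseteq c'_j(D_j)$.

**Proposition 7.** *There is an $m$ such that every manifold with $m$-matching cubes is homeomorphic to $M$.*

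The proof adapts the chart-by-chart gluing of Cheeger and Kister [CK].

*Proof.* It suffices to show that if $N_m$ has $m$-matching cubes for each $m$, then $N_m\cong M$ for large $m$. The maps below depend on $m$, which we omit from the notation. Limits are taken as $m\to\infty$. Fix a metric $d$ on $M$, and let $\eta_m\to0$ be the largest diameter of a set $c_i(\sigma)$ with $\sigma$ an $m$-cell.

By (M1), the maps $f_i=c'_ic_i^{-1}:U_i\to N_m$ are open embeddings. Let $N'_m$ be the union of their images. For each $y\in N'_m$, choose a point $\pi(y)\in M$ with $f_i(\pi(y))=y$ for some $i$. The function $\pi$ need not be continuous, but it has two useful properties.

**(P1)** *We have $d(\pi f_i(x),x)\le2\eta_m$ for all $x\in U_i$.*

Indeed, the point $z=\pi f_i(x)$ satisfies $f_j(z)=f_i(x)$ for some $j$. Choose cells with $x\in c_i(\sigma)$ and $z\in c_j(\tau)$. Then $c'_i(\sigma)$ meets $c'_j(\tau)$, so $c_i(\sigma)$ meets $c_j(\tau)$ by (M2).

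**(P2)** *If $E\subseteq U_j$ is compact, then $\pi^{-1}(E)\subseteq f_j(U_j)$ for large $m$.*

Indeed, suppose $\pi(y)\in E$. Write $y=f_i(\pi(y))$, and choose $\sigma$ with $\pi(y)\in c_i(\sigma)$. If $\eta_m<d(E,M\setminus U_j)$, then $c_i(\sigma)\subseteq U_j$. So $y\in c'_i(\sigma)\subseteq f_j(U_j)$ by (M3).

Call a compact set $K\subseteq M$ *liftable* if it has an open neighbourhood $U$ with open embeddings $f:U\to N'_m$, for all large $m$, such that $\pi f\to\mathrm{id}$ uniformly on $U$. The empty set is liftable.

**Claim.** *If $K$ is liftable and $L\subseteq U_j$ is compact, then $K\cup L$ is liftable.*

Let $U$ and $f$ witness that $K$ is liftable. All subsets of $M$ chosen below are independent of $m$. Choose a compact neighbourhood $C$ of $K\cap L$ and an open set $O\supseteq C$ with $\overline O\subseteq U\cap U_j$.

For large $m$, the set $\pi f(O)$ lies in a fixed compact subset of $U_j$. By (P2), the open embedding $e=f_j^{-1}f:O\to U_j$ is then defined. Since $\pi f_je=\pi f$, property (P1) gives $e\to\mathrm{id}$ uniformly.

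By (EK), there are a compact $Z$ with $C\subseteq Z\subseteq O$ and open embeddings $e':O\to U_j$ such that $e'=\mathrm{id}$ on $C$ and $e'=e$ off $Z$. Moreover $e'\to\mathrm{id}$ uniformly on $Z$, and hence on all of $O$.

The compact sets $K\setminus\operatorname{int}C$ and $L\setminus\operatorname{int}C$ are disjoint. So there are open sets $P,R$ with $K\subseteq P\subseteq U$, $L\subseteq R\subseteq U_j$ and $P\cap R\subseteq C$. Define $F:P\cup R\to N'_m$ by
$$F=\begin{cases} f&\text{on }P\setminus Z,\\ f_je'&\text{on }P\cap O,\\ f_j&\text{on }R.\end{cases}$$
The first two formulas agree on their overlap because $e'=e$ off $Z$. The last two agree because $e'=\mathrm{id}$ on $C$. The first and third domains are disjoint. Thus $F$ is well defined, it is an open embedding on each of the three open sets, and $\pi F\to\mathrm{id}$ uniformly.

Choose an open neighbourhood $U'$ of $K\cup L$ with $\overline{U'}\subseteq P\cup R$. Let $\lambda$ be a Lebesgue number for the cover of $\overline{U'}$ by the three sets. For large $m$ we have $d(\pi F(x),x)<\lambda/2$ for all $x$. If $x,y\in U'$ and $F(x)=F(y)$, then $d(x,y)<\lambda$. So $x$ and $y$ lie in one of the three sets, and $x=y$. Hence $F|_{U'}$ is an open embedding, which proves the claim.

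Now $M$ is a finite union of compact sets, each contained in some $U_j$. By the claim, $M$ is liftable. So for large $m$ there is an open embedding $M\to N_m$. Its image is open and compact, and $N_m$ is connected, so it is a homeomorphism. ∎

## 6. Proof of the Theorem

### Dimension at least two

Let $\dim M=n\ge2$. Fix an Oxtoby–Ulam measure $\mu$ on $M$. Choose $c_i$ and $D_i$ by Lemma 1(a), and then $m$ by Proposition 7. Consider the following statement about $(N,H)$.

> There are $k$ systems, each consisting of a closed set, $m+1$ points, and $n$ relations of the form $\theta_n(\cdot,\cdot\,;\bar p)$. Each system satisfies the hypotheses of Lemma 6, and the resulting cubes $c'_1,\dots,c'_k$ are $m$-matching.

This is a geometric sentence. The hypotheses of Lemma 6 are geometric. The sets $c'_i(\sigma)$ and $c'_i(D_i)$ are defined by comparing a point with $z_0,\dots,z_m$ in the $n$ orders. Finally, (M1)–(M3) are a finite list of conditions on these sets, because their premises are fixed facts about $M$. Let $\Psi_M$ be the group sentence given by Proposition 4.

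Let $H\le\mathrm{Homeo}(N)$ be large with respect to $\nu$. If $H\models\Psi_M$, then $N\cong M$ by Lemma 6 and Proposition 7.

Conversely, suppose $N\cong M$. By (OU), some homeomorphism $\Phi:M\to N$ carries $\mu$ to $\nu$. The cubes $\Phi c_i$ are $m$-matching $\nu$-cubes, and Lemma 5 supplies parameters for their orders. So $H\models\Psi_M$.

### Separating off dimension one

Let $S$ be the sentence $\forall f\,\forall g\ [f^2,g^2]=1$.

Suppose that $(N,H)\in\mathcal M_{\rm vol}$ and $\dim N=1$. We may take the measure to be arc length. Then either $N=I$ and $|H|\le2$, or $N=S^1$ and $\mathrm{SO}(2)\le H\le\mathrm O(2)$. In both cases $S$ holds.

In every other case the hypothesis of Lemma 2 holds, and $S$ fails. To see that it fails, take $f$ of infinite order, a nonempty open $V$ with $f^2V\cap V=\varnothing$, and $g$ of infinite order with $\operatorname{mov}g\subseteq V$.

For these remaining groups and a permutation $s$ of $\{1,\dots,r\}$, Lemma 2 gives a sentence saying:

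> For all $a_1,\dots,a_r\ne1$ there is $h$ such that $h(\operatorname{mov}a_i)$ meets $\operatorname{mov}a_{s(i)}$ for every $i$.

Let $T_3$ be this sentence for the cycle $(1\,2\,3)$ with $r=3$. Let $T_4$ be this sentence for the transposition $(3\,4)$ with $r=4$.

- In dimension at least two, both hold by Lemma 1(c).
- On $I$, both fail. Take the $a_i$ supported in consecutive disjoint intervals, and use that homeomorphisms are monotone.
- On $S^1$, $T_4$ fails in the same way, since homeomorphisms preserve or reverse cyclic order. But $T_3$ holds, since $\mathrm{Homeo}_0(S^1)$ can cyclically permute any three points.

We can therefore take
$$\begin{aligned}
\phi_I&=(S\wedge|H|\le2)\ \vee\ (\neg S\wedge\neg T_3),\\
\phi_{S^1}&=(S\wedge|H|>2)\ \vee\ (\neg S\wedge T_3\wedge\neg T_4),\\
\phi_M&=\neg S\wedge T_4\wedge\Psi_M\qquad\text{if }\dim M\ge2 .
\end{aligned}$$
This proves the Theorem. ∎

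**Remark (arbitrary compact $N$).** For groups with $\mathrm{Homeo}_0(N)\le H\le\mathrm{Homeo}(N)$, one may allow $N$ to be disconnected or zero-dimensional. Add two conjuncts to $\phi_M$.

- The first says that $H\ne1$, and that the inclusion formula of Lemma 2 defines a preorder on $H\setminus\{1\}$ with no minimal element. This holds when $\dim N>0$. It fails in finite groups, and hence when $\dim N=0$.
- The second says that for all $a,b,u\ne1$, some $h$ makes both $h(\operatorname{mov}a)$ and $h(\operatorname{mov}b)$ meet $\operatorname{mov}u$. When $\dim N>0$, this holds exactly if $N$ is connected.

If a point is admitted as $M$, it is recognized within $\mathcal M$, and among full homeomorphism groups, by the sentence saying that the group is trivial. A point carries no Oxtoby–Ulam measure, so it does not occur in $\mathcal M_{\rm vol}$.
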